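\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dt}{\delta}
\newcommand{\om}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\CA}{$C^*$-algebra}

\title{Almost representations of exact $C^*$-algebras}
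\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a separable exact \CA\ and let $\pi:B(H)\to B(H)/\K$ be the Calkin map. We prove that an almost multiplicative completely positive contraction $L:A\to B(H)$ is close to a representation whenever
\[
\|\pi\circ L(c)\|\ge\sigma\|L(c)\|-\dt
\]
on a large finite set, where $\sigma>0$ is given and $\dt$ is small. If $\|\pi\circ L(c)\|\ge\sigma\|c\|$ on that set, the representation can be chosen full. H.~Lin proved the second statement for amenable quasidiagonal \CA s satisfying the UCT. Among quasidiagonal \CA s it characterizes exactness. In general it does not: every separable \CA\ embeds in a simple one for which it holds. We also determine the exact \CA s for which no condition on $\pi\circ L$ is needed to obtain an essential representation. As an application, the infinite ampliation of any almost representation of an amenable group is close to a representation.
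\end{abstract}

\section{Introduction}

Throughout, $H$ is a separable Hilbert space of infinite dimension, $\K\subset B(H)$ is the ideal of compact operators, and $\pi:B(H)\to\Q=B(H)/\K$ is the quotient map. Let $A$ be a \CA, $\G\subset A$ and $\dt>0$. A linear map $L:A\to B(H)$ is \emph{$\G$-$\dt$-multiplicative} if $\|L(ab)-L(a)L(b)\|<\dt$ for $a,b\in\G$. We write c.p.c.\ for completely positive and contractive, and u.c.p.\ for unital and completely positive. Representations may be degenerate. A representation $h$ is \emph{essential} if $h(A)\cap\K=\{0\}$. It is \emph{full} if it is also faithful, that is, if $\pi\circ h$ is injective.

In \cite{Lin}, Huaxin Lin studied the following question.

\medskip
{\bf Q1}: Given a separable \CA\ $A$, a finite set $\F\subset A$ and $\ep>0$, can one find a finite set $\G\subset A$ and $\dt>0$ so that every $\G$-$\dt$-multiplicative c.p.c.\ map $L:A\to B(H)$ admits a representation $h:A\to B(H)$ with
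\begin{equation}\label{close}
\|L(a)-h(a)\|<\ep\quad\text{for all }a\in\F\,?
\end{equation}

The answer is negative already for commutative $A$ \cite[Section 8]{Lin}. Lin's main theorem \cite[Theorem 1.3]{Lin} gives a full $h$ satisfying \eqref{close} under the fullness condition
\begin{equation}\label{full}
\|\pi\circ L(c)\|\ge\sigma\|c\|\quad\text{for all }c\in\G,
\end{equation}
provided that $A$ is amenable (that is, nuclear), is quasidiagonal and satisfies the UCT. It is stated for contractive positive maps. For amenable $A$ this is equivalent to the c.p.c.\ version, by the Choi--Effros theorem.

Let us say that a separable \CA\ $A$ has \emph{property} (R) if, for all $\ep>0$, finite $\F\subset A$ and $0<\sigma\le1$, there are $\dt>0$ and a finite $\G\subset A$ such that every $\G$-$\dt$-multiplicative c.p.c.\ map $L:A\to B(H)$ with \eqref{full} satisfies \eqref{close} for some full representation $h$.

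\medskip
{\bf Q2}: Which separable \CA s have property (R), and how much of \eqref{full} is needed?
\medskip

The work closest to ours in method is that of Gerhold, Pandey, Shalit and Solel \cite{GPSS} and of Gerhold and Shalit \cite[Theorem 2.1]{GS}. They show that two unitary tuples which almost dilate to each other are close after infinite ampliation and unitary conjugation. Stability after ampliation was proved by Lin for two almost commuting unitaries \cite{Lin98}, and in \cite{GS} for ergodic twisted commutation relations; see \cite[Section 1.2]{GS} for more than two commuting unitaries. Finite dimensional almost representations, up to dilation or stable equivalence, are studied in \cite{FW,Wi}.

Our main theorem removes the UCT and quasidiagonality, replaces amenability by exactness, and no longer requires $L$ to be approximately injective.

\begin{thm}\label{Main}
Let $A$ be a separable exact \CA. For any $\ep>0$, any finite set $\F\subset A$ and any $0<\sigma\le1$, there are $\dt>0$ and a finite set $\G\subset A$ such that the following hold for every $\G$-$\dt$-multiplicative c.p.c.\ map $L:A\to B(H)$.
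\begin{enumerate}
\item[\rm(1)] There is an essential representation $h$ satisfying \eqref{close}, provided that
\begin{equation}\label{ess}
\|\pi\circ L(c)\|\ge\sigma\|L(c)\|-\dt\quad\text{for all }c\in\G.
\end{equation}
\item[\rm(2)] If \eqref{full} holds, then $h$ can be chosen full. Thus $A$ has property {\rm(R)}.
\end{enumerate}
If $A$ is amenable, it suffices that $L$ be positive and contractive.
\end{thm}

A condition of the form \eqref{ess} is necessary. Indeed, if $h$ is essential and $\|L(c)-h(c)\|<\dt/2$, then $\|\pi\circ L(c)\|\ge\|L(c)\|-\dt$.

If fullness is imposed at all matrix levels, no assumption on $A$ other than separability remains. We write $L^{(k)}=\id_{M_k}\otimes L$.

\begin{thm}\label{Tall}
Let $A$ be any separable \CA. For any $\ep>0$, any finite set $\F\subset A$ and any $0<\sigma\le1$, there are $\dt>0$ and a finite set $\G\subset A$ with the following property. If $L:A\to B(H)$ is a $\G$-$\dt$-multiplicative c.p.c.\ map and
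\[
\|(\pi\circ L)^{(k)}(x)\|\ge\sigma\|x\|\quad\text{for all }k\in\N\text{ and }x\in M_k(\mathrm{span}\,\G),
\]
then \eqref{close} holds for some full representation $h$.
\end{thm}

For quasidiagonal algebras, the setting of Lin's theorem, exactness is the optimal hypothesis.

\begin{thm}\label{Tqd}
A separable quasidiagonal \CA\ has property {\rm(R)} if and only if it is exact.
\end{thm}

Next we decide when \eqref{ess} can be omitted. A \emph{subquotient} is an ideal of a quotient.

\begin{thm}\label{Tfree}
For a separable exact \CA\ $A$, the following are equivalent.
\begin{enumerate}
\item[\rm(i)] For all $\ep$ and $\F$, the answer to {\bf Q1} is affirmative, with $h$ essential.
\item[\rm(ii)] $A$ has no non-zero quasidiagonal subquotient.
\end{enumerate}
\end{thm}

\begin{cor}\label{Cfree}
Let $A$ be a separable exact \CA\ with no non-zero elementary subquotient. Then {\bf Q1} has an affirmative answer for $A$ if and only if $A$ has no non-zero quasidiagonal subquotient. In particular, for a non-elementary separable simple exact \CA, the answer is affirmative if and only if the algebra is not quasidiagonal.
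\end{cor}

This extends \cite[Theorem 1.2]{Lin}, which treats amenable purely infinite simple algebras satisfying the UCT. It applies also to some stably finite algebras, such as $C_r^*(\mathbb F_2)$.

Theorems \ref{Main} and \ref{Tqd} suggest that (R) might be equivalent to exactness in general. This is false. In fact, (R) puts no restriction on separable subalgebras.

\begin{thm}\label{Tuniv}
Every separable \CA\ embeds in a separable unital simple \CA\ which has property {\rm(R)} and for which {\bf Q1} has an affirmative answer.
\end{thm}

For amenable groups we obtain the following version of \cite[Theorem 1.5]{Lin} without approximate faithfulness. Here $\tilde\phi$ is the linear extension of $\phi$ to $\C[G]$.

\begin{thm}\label{Tgroup}
Let $G$ be a countable amenable group, $\ep>0$, $\F\subset G$ a finite set and $0<\sigma\le1$. There are $\dt>0$ and finite sets $\G\subset G$ and $\mathcal S\subset\C[G]$ with the following property. If $\phi:G\to U(B(H))$ satisfies
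\begin{align}
\|\phi(fg)-\phi(f)\phi(g)\|&<\dt&&\text{for all }f,g\in\G,\label{g1}\\
\|\pi\circ\tilde\phi(x)\|&\ge\sigma\|\tilde\phi(x)\|-\dt&&\text{for all }x\in\mathcal S,\label{g2}
\end{align}
then some homomorphism $h:G\to U(B(H))$ satisfies $\|\phi(f)-h(f)\|<\ep$ for $f\in\F$.

In particular, if a unitary-valued map $\phi$ on any non-zero separable Hilbert space satisfies \eqref{g1}, then $\phi\otimes1_{\ell^2}$ is within $\ep$ on $\F$ of a unitary representation.
\end{thm}

Section 2 contains preliminaries and a uniform version of faithfulness. Section 3 contains the absorption argument, and Section 4 the proofs of Theorems \ref{Main} and \ref{Tall}. No $K$-theory is used. Theorems \ref{Tqd} and \ref{Tfree} are proved in Section 5, Theorem \ref{Tuniv} in Section 6 and Theorem \ref{Tgroup} in Section 7. Section 8 shows that neither exactness nor complete positivity can be deleted from Theorem \ref{Main}, even if $h$ is allowed to be an arbitrary representation.

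\section{Fullness and exactness}

\begin{df}
Ideals are closed and two-sided. The symbol $\otimes$ denotes the minimal tensor product and $\odot$ the algebraic one. We write $A^+$ for $A$ with a new unit adjoined, even when $A$ is unital. A c.p.c.\ map $L$ from $A$ to a unital \CA\ has a u.c.p.\ extension $L^+$ to $A^+$.

Fix a free ultrafilter $\om$ on $\N$. ``Almost all $n$'' means all $n$ in some member of $\om$. The norm ultraproduct of \CA s $C_n$ is written $\prod_\om C_n$, or $C_\om$ if all $C_n=C$. The class of a bounded sequence $(c_n)$ is $[c_n]$. Projections and unitaries in an ultraproduct are represented by sequences of projections and unitaries. The map $\pi$ induces $\pi_\om:B(H)_\om\to\Q_\om$.

A sequence of contractive positive maps $L_n:A\to C_n$ is \emph{asymptotically multiplicative} if $a\mapsto[L_n(a)]$ is a homomorphism. We call it the \emph{induced} homomorphism.
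\end{df}

\begin{rem}\label{Rseq}
Most of our statements have the form ``there are $\dt$ and $\G$ such that every $L$ \dots'', and are proved by contradiction as follows. Fix $\ep$, $\F$ (and $\sigma$) for which the statement fails. Choose increasing finite sets $\G_n$ with dense union in $A$, and let $L_n$ be a counterexample for $\dt=1/n$ and $\G=\G_n$. We call $(L_n)$ a \emph{sequence of counterexamples}. It is asymptotically multiplicative. To reach a contradiction it suffices to find representations $h_n$ of the required kind with $[h_n(a)]=[L_n(a)]$ for $a\in\F$.
\end{rem}

We use the theorems of Stinespring and Arveson, Takesaki's theorem that the minimal $C^*$-norm is the smallest one, and the following known results. All of them can be found in \cite{BO}.
\begin{enumerate}
\item[(F1)] \cite{V1} Let $C\subset B(H)$ be a separable \CA\ containing $1$. Let $\theta$ be a unital representation of $C$ on a separable space, vanishing on $C\cap\K$. Then $\id_C$ and $\id_C\oplus\theta$ are approximately unitarily equivalent.
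\item[(F2)] \cite{EH,Ki} Let $q:A\to B$ be a surjective homomorphism of unital \CA s, with $A$ exact. Then $B$ is exact. Moreover, each finite dimensional operator system $E\subset B$ admits a u.c.p.\ map $s:E\to A$ with $q\circ s=\id_E$.
\item[(F3)] \cite[Appendix B]{BO} Let $E$ be an operator system in a unital \CA\ $C$. Let $\gamma:E\to B(H)$ be unital, self-adjoint and completely bounded. Then some u.c.p.\ map $\beta:C\to B(H)$ satisfies $\|\beta|_E-\gamma\|\le2(\|\gamma\|_{cb}-1)$.
\item[(F4)] \cite{V3} A separable \CA\ $A$ is quasidiagonal if and only if, for each finite $X\subset A$ and $\eta>0$, there is an $X$-$\eta$-multiplicative c.p.c.\ map $\psi$ from $A$ to a matrix algebra with $\|\psi(x)\|>\|x\|-\eta$ on $X$.
\item[(F5)] \cite{CE} A c.p.c.\ map from a separable amenable \CA\ to a quotient \CA\ has a c.p.c.\ lift.
\end{enumerate}

\begin{df}
Let $\psi:B\to\prod_\om C_n$ be a homomorphism. Given positive integers $k_n$, put $D=\prod_\om M_{k_n}$. For $z=\sum_{i=1}^d[a_{i,n}]\otimes b_i\in D\odot B$, write $\psi(b_i)=[c_{i,n}]$ and set
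\[
\|z\|_0=\lim_\om\Big\|\sum_i a_{i,n}\otimes b_i\Big\|,\qquad
\|z\|_\psi=\lim_\om\Big\|\sum_i a_{i,n}\otimes c_{i,n}\Big\|.
\]
These are $C^*$-seminorms, because they come from homomorphisms of $D\odot B$ into $\prod_\om(M_{k_n}\otimes B)$ and $\prod_\om(M_{k_n}\otimes C_n)$. We call $\psi$ \emph{uniformly faithful} if $\|\cdot\|_\psi\ge\|\cdot\|_0$ for every choice of $(k_n)$. Such a $\psi$ is injective, as one sees by taking $k_n=1$.
\end{df}

Part (2) below plays the role that exactness has in \cite[Section 1]{KP}, where it is used to invert embeddings approximately by u.c.p.\ maps.

\begin{lem}\label{Lexact}
Let $\psi:B\to\prod_\om C_n$ be an injective homomorphism.
\begin{enumerate}
\item[\rm(1)] For every $(k_n)$, one has $\|\cdot\|_\psi\ge\|\cdot\|_{\min}$ on $D\odot B$.
\item[\rm(2)] If $B$ is exact, then $\psi$ is uniformly faithful.
\item[\rm(3)] If $B$ is non-unital, the $C_n$ are unital and $\psi$ is uniformly faithful, then $\psi^+$ is uniformly faithful.
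\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $z\ne0$ as above, with the $b_i$ linearly independent and $[a_{1,n}]\ne0$. Choose functionals $f_n$ of norm one on $M_{k_n}$ with $f_n(a_{1,n})=\|a_{1,n}\|$, and put $\lambda_i=\lim_\om f_n(a_{i,n})$. Then $\lambda_1\ne0$. The slice maps $f_n\otimes\id$ are contractive, so $\|z\|_\psi\ge\|\psi(\sum_i\lambda_ib_i)\|>0$. Thus $\|\cdot\|_\psi$ is a $C^*$-norm, and Takesaki's theorem applies.

(2) Let $I$ be the kernel of $\prod_nM_{k_n}\to D$. The natural homomorphism
\[
\Big(\prod_nM_{k_n}\Big)\otimes B\to\prod_\om(M_{k_n}\otimes B)
\]
vanishes on $I\otimes B$. By exactness it factors through $D\otimes B$. Hence $\|\cdot\|_0\le\|\cdot\|_{\min}\le\|\cdot\|_\psi$.

(3) Since $B$ is an essential ideal of $B^+$, the map $\psi^+$ is injective. Let $Z$ be the completion of $D\odot B^+$ for $\|\cdot\|_0$, and let $N$ be the closure of $D\odot B$ in $Z$. If $(e_j)$ is an approximate unit of $B$, then $(1\otimes e_j)$ is one for the ideal $N$. The map $Z\to M(N)\oplus Z/N$ is injective, so
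\[
\|z\|_0=\max\Big\{\sup_j\|z(1\otimes e_j)\|_0,\ \|z+N\|\Big\}\qquad(z\in D\odot B^+).
\]
By hypothesis, $\|z(1\otimes e_j)\|_0\le\|z(1\otimes e_j)\|_\psi\le\|z\|_{\psi^+}$. Write $z=z'+d\otimes1$ with $z'\in D\odot B$. Then $\|z+N\|\le\|d\|\le\|z\|_{\min}\le\|z\|_{\psi^+}$ by (1).
\end{proof}

\begin{df}
For a non-zero finite dimensional subspace $E\subset B$ and a linear map $L$ from $E$ to a \CA, put
\[
\mu(L,E)=\inf\{\|L^{(k)}(x)\|:\ k\in\N,\ x\in M_k(E),\ \|x\|=1\}.
\]
Let $b_1,\dots,b_d$ be a basis of $E$. Slicing by the coordinate functionals gives a constant $K$, independent of $k$, such that
\begin{equation}\label{coef}
\sum_i\|a_i\|\le K\Big\|\sum_ia_i\otimes b_i\Big\|\quad\text{for all }a_1,\dots,a_d\in M_k.
\end{equation}
\end{df}

\begin{lem}\label{Lmu}
Let $\psi:B\to\prod_\om C_n$ be a homomorphism and let $L_n:B\to C_n$ be c.p.c.\ maps.
\begin{enumerate}
\item[\rm(1)] If $\psi$ is uniformly faithful and $[L_n(b)]=\psi(b)$ for $b\in E$, then $\lim_\om\mu(L_n,E)=1$.
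\item[\rm(2)] Suppose that $(L_n)$ induces $\psi$. Suppose also that there are $\sigma>0$ and a dense subspace $B_0\subset B$ with $\lim_\om\mu(L_n,E)\ge\sigma$ for all non-zero finite dimensional $E\subset B_0$. Then $\psi$ is uniformly faithful.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose $x_n=\sum_ia_{i,n}\otimes b_i\in M_{k_n}(E)$ of norm one with $\|L_n^{(k_n)}(x_n)\|<\mu(L_n,E)+1/n$. The coefficients are bounded by \eqref{coef}, so they define an element $z\in D\odot B$. Then $1\ge\lim_\om\mu(L_n,E)=\|z\|_\psi\ge\|z\|_0=1$.

(2) We have $\|z\|_\psi\ge\sigma\|z\|_0$ on $D\odot B_0$, and hence on $D\odot B$ by continuity in the $b_i$. Applied to $(z^*z)^l$, this gives $\|z\|_\psi\ge\sigma^{1/(2l)}\|z\|_0$. Let $l\to\infty$.
\end{proof}

\section{Absorbing}

For $d$-tuples $x,y$ of operators on separable infinite dimensional Hilbert spaces, put
\[
\dist(x,y)=\inf_w\max_i\|w^*x_iw-y_i\|,
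\]
where $w$ runs over the unitaries between the two spaces. This is a pseudometric. It does not increase when the same summand is added to $x$ and $y$. We write $x^\infty$ for the direct sum of countably many copies of $x$.

The next lemma adapts the argument of \cite[Theorem 2.6]{GPSS} and \cite[Theorem 2.1]{GS}. Since our map vanishes on compact operators, $u$ need not be ampliated.

\begin{lem}\label{Labs}
Let $u,v$ be $d$-tuples of unitaries on $H$. Suppose that a u.c.p.\ map $\beta:C^*(u)\to B(H)$ vanishes on $C^*(u)\cap\K$ and that $\|\beta(u_i)-v_i\|\le\eta$ for all $i$. Then
\[
\dist(u,u\oplus v)\le2(\eta+\sqrt{2\eta}).
\]
\end{lem}

\begin{proof}
Apply Stinespring's theorem on $C^*(u)/(C^*(u)\cap\K)$. We get a unital representation $\theta$ of $C^*(u)$ on a separable space $H\oplus H'$, vanishing on $C^*(u)\cap\K$, with
\[
\theta(u_i)=\begin{pmatrix}\beta(u_i)&x_i\\y_i&z_i\end{pmatrix}.
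\]
This matrix is unitary. So $x_ix_i^*=1-\beta(u_i)\beta(u_i)^*$ and $y_i^*y_i=1-\beta(u_i)^*\beta(u_i)$, and both have norm at most $2\eta$. Hence $\|\theta(u_i)-v_i\oplus z_i\|\le\kappa:=\eta+\sqrt{2\eta}$.

Put $t=u\oplus v^\infty\oplus z^\infty$. By (F1), $\dist(u,u\oplus\theta(u)^\infty)=0$, so $\dist(u,t)\le\kappa$. Since $t\oplus v$ is unitarily equivalent to $t$, we also have $\dist(u\oplus v,t)\le\kappa$.
\end{proof}

\begin{df}
A homomorphism $\phi:B\to B(H)_\om$ is \emph{locally liftable} if, for every finite $X\subset B$, there are c.p.c.\ maps $\alpha_n:B\to B(H)$ with $[\alpha_n(b)]=\phi(b)$ for $b\in X$.
\end{df}

\begin{thm}\label{Tlift}
Let $B$ be a separable \CA\ and $\phi:B\to B(H)_\om$ a locally liftable homomorphism such that $\pi_\om\circ\phi$ is uniformly faithful. Then, for every finite $\F\subset B$, there are full representations $h_n:B\to B(H)$ with $[h_n(b)]=\phi(b)$ for $b\in\F$.
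\end{thm}

\begin{proof}
We may assume $B\ne0$. Suppose first that $B$ and $\phi$ are unital. Fix a unital full representation $\rho:B\to B(H)$. Choose unitaries $v_1,\dots,v_d\in B$ whose span contains $\F$, and let $E$ be the operator system they generate. Write $\phi(v_i)=[u_{i,n}]$ with $u_{i,n}$ unitary, and put $u_n=(u_{1,n},\dots,u_{d,n})$.

Choose c.p.c.\ maps $\alpha_n$ with $[\alpha_n(b)]=\phi(b)$ for $b\in E$. After adding $f(\cdot)(1-\alpha_n(1))$, where $f$ is a state, we may assume that they are unital. By Lemma \ref{Lmu}(1), $\mu_n=\mu(\pi\circ\alpha_n,E)$ tends to $1$ along $\om$. When $\mu_n>0$, the map
\[
\rho\circ(\pi\circ\alpha_n|_E)^{-1}:\ \pi(\alpha_n(E))\to B(H)
\]
is well defined, unital and self-adjoint, and its cb-norm is at most $1/\mu_n$. By (F3) there are u.c.p.\ maps $\beta_n:\Q\to B(H)$ with $\lim_\om\|\beta_n(\pi(\alpha_n(v_i)))-\rho(v_i)\|=0$. Thus, for each $i$,
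\[
\lim_\om\|\beta_n\circ\pi(u_{i,n})-\rho(v_i)\|=0\quad\text{and}\quad
\lim_\om\|\alpha_n\circ\rho^{-1}(\rho(v_i))-u_{i,n}\|=0.
\]
The map $\beta_n\circ\pi$ vanishes on $\K$, and $\rho(B)\cap\K=\{0\}$. So Lemma \ref{Labs} applies in both directions, and
\[
\dist(u_n,\rho(v))\le\dist(u_n,u_n\oplus\rho(v))+\dist(\rho(v)\oplus u_n,\rho(v))\to0
\]
along $\om$. Suitable unitary conjugates $h_n$ of $\rho$ therefore satisfy $[h_n(v_i)]=\phi(v_i)$ for all $i$.

If $B$ is non-unital, the first case applies to $\phi^+$ by Lemma \ref{Lexact}(3), and we restrict to $B$.

Finally let $B$ be unital and $\phi(1)=[p_n]$, with $p_n$ projections. Since $\pi_\om(\phi(1))\ne0$, we may take every $p_n$ of infinite rank. Choose isometries $s_n$ with $s_ns_n^*=p_n$, and put $s=[s_n]$. The unital homomorphism $\phi'=s^*\phi(\cdot)s$ satisfies the hypotheses, because $\phi=s\phi'(\cdot)s^*$. If $h_n'$ are the representations obtained for $\phi'$, take $h_n=s_nh_n'(\cdot)s_n^*$.
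\end{proof}

\section{Almost representations}

\begin{prop}\label{Pexact}
Let $A$ be a separable exact \CA, and let $\phi:A\to B(H)_\om$ be a homomorphism induced by c.p.c.\ maps $L_n$. Put $B=\phi(A)$.
\begin{enumerate}
\item[\rm(1)] The inclusion $B\to B(H)_\om$ is locally liftable.
\item[\rm(2)] Suppose that $\pi_\om$ is injective on $B$. Then, for every finite $\F\subset A$, there are essential representations $h_n$ of $A$ with $\ker h_n=\ker\phi$ and $[h_n(a)]=\phi(a)$ for $a\in\F$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $X\subset B$ be finite, and let $E\subset B^+$ be a finite dimensional operator system containing $X$. Apply (F2) to the surjection $A^+\to B^+$ to get a u.c.p.\ section $s:E\to A^+$. For $b\in X$ we have $s(b)\in A$ and $[L_n(s(b))]=b$. Extend $L_n^+\circ s$ to $B^+$ by Arveson's theorem, and restrict to $B$.

(2) By (F2), $B$ is exact. By Lemma \ref{Lexact}(2), $\pi_\om|_B$ is uniformly faithful. Apply Theorem \ref{Tlift} to the inclusion of $B$ and the set $\phi(\F)$, and compose the resulting full representations of $B$ with $\phi$.
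\end{proof}

\noindent{\bf The proof of Theorem \ref{Main}}:
It suffices to find $\dt$ and $\G$ for (1) and (2) separately. Let $(L_n)$ be a sequence of counterexamples, with induced homomorphism $\phi$. If $A$ is amenable and the $L_n$ are only positive, then $\phi$ is also induced by c.p.c.\ maps, by (F5).

In case (1), condition \eqref{ess} and density give $\|\pi_\om(\phi(a))\|\ge\sigma\|\phi(a)\|$ for all $a\in A$. So $\pi_\om$ is injective on $\phi(A)$, and Proposition \ref{Pexact}(2) gives the contradiction described in Remark \ref{Rseq}.

In case (2) we get $\|\pi_\om(\phi(a))\|\ge\sigma\|a\|$. Then also $\ker\phi=\{0\}$, so the representations given by Proposition \ref{Pexact}(2) are full. \qed

\medskip
\noindent{\bf The proof of Theorem \ref{Tall}}:
Let $(L_n)$ be a sequence of counterexamples. The induced homomorphism $\phi$ is locally liftable. If $E\ne0$ is a finite dimensional subspace of $\mathrm{span}\bigcup_n\G_n$, then $\mu(\pi\circ L_n,E)\ge\sigma$ for all large $n$. By Lemma \ref{Lmu}(2), $\pi_\om\circ\phi$ is uniformly faithful. Theorem \ref{Tlift} gives a contradiction. \qed

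\begin{rem}
The matricial condition in Theorem \ref{Tall} is also necessary. If $h$ is full and $\|L(b_i)-h(b_i)\|\le\eta$ on a basis of $E$, then $\mu(\pi\circ L,E)\ge1-K\eta$ by \eqref{coef}.
\end{rem}

\section{Quasidiagonal \CA s}

The first proof uses Voiculescu's observation \cite{V2} that norm approximation by finite dimensional \CA s forces a nuclear embedding.

\medskip
\noindent{\bf The proof of Theorem \ref{Tqd}}:
One direction is Theorem \ref{Main}. Suppose that $A$ is quasidiagonal and has (R). By (F4) there are c.p.c.\ maps $\psi_n:A\to M_{k_n}$ with $\|\psi_n(ab)-\psi_n(a)\psi_n(b)\|\to0$ and $\|\psi_n(a)\|\to\|a\|$ for all $a,b\in A$. Let $j_n:M_{k_n}\to B(H)$ be unital embeddings and put $L_n=j_n\circ\psi_n$. Then $\|\pi\circ L_n(a)\|=\|\psi_n(a)\|$.

Fix a faithful representation $\rho:A\to B(H)$, a finite set $\F\subset A$ and $\ep>0$. For large $n$, property (R) with $\sigma=1/2$ gives a faithful $h$ within $\ep$ of $L_n$ on $\F$. Extend $\rho\circ h^{-1}$ to a c.p.c.\ map $\Theta:B(H)\to B(H)$. Then
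\[
\|(\Theta\circ j_n)(\psi_n(a))-\rho(a)\|<\ep\quad\text{for all }a\in\F.
\]
Thus $\rho$ is a nuclear map, and $A$ is exact \cite[Section 3.9]{BO}. \qed

\begin{lem}\label{Lcomp}
Let $B\subset B(H)_\om$ be a separable \CA\ whose inclusion is locally liftable. Then $J=B\cap\ker\pi_\om$ is quasidiagonal.
\end{lem}

\begin{proof}
Let $X\subset J$ be finite and put $Y=X\cup\{xy:x,y\in X\}$. Choose c.p.c.\ maps $\alpha_n$ with $[\alpha_n(y)]=y$ for $y\in Y$. Then $\lim_\om\|\pi(\alpha_n(y))\|=0$. So there are finite rank projections $e_n$ with $[e_n\alpha_n(y)e_n]=y$ for all $y\in Y$. Given $\eta>0$, the maps $e_n\alpha_n(\cdot)e_n$ satisfy the conditions of (F4) for almost all $n$.
\end{proof}

Conversely, a quasidiagonal ideal can always be sent into the compact operators. We run a homotopy along a quasicentral approximate unit, as in \cite{V3}.

\begin{lem}\label{Lideal}
Let $A$ be a separable exact \CA, $J\subset A$ a quasidiagonal ideal, and $y\in J_+$ with $\|y\|=1$. For any finite $\G\subset A$ and $\dt>0$ there is a $\G$-$\dt$-multiplicative c.p.c.\ map $L:A\to B(H)$ with $L(J)\subset\K$ and $\|L(y)\|>1/2$.
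\end{lem}

\begin{proof}
In this proof $x_n\approx x_n'$ means that $\|x_n-x_n'\|\to0$ as $n\to\infty$.

\emph{Step 1.} Let $\rho$ be a faithful quasidiagonal representation of $J$ on a separable space $H_0$. Extend it to a unital representation of $A^+$. Let $(d_n)$ be an approximate unit of $J$ which is quasicentral in $A$, and put $f_n=\rho(d_n)$. Let $(a_i)$ be dense in $A^+$. By quasidiagonality we can choose finite rank projections $p_n\to1$ strongly, asymptotically commuting with $\rho(J)$, such that $p_n$ commutes within $1/n$ with $f_n$ and with $\rho(a_i)f_n$ for $i\le n$.

Then $T_n=f_np_nf_n$ is a positive contraction of finite rank. For $a\in A^+$ and $x\in J$,
\begin{gather}
\rho(a)T_n\approx p_n\rho(a)f_n^2\approx p_nf_n^2\rho(a)\approx T_n\rho(a),\label{T1}\\
T_n\rho(x)\approx p_n\rho(x)\approx T_n^2\rho(x).\label{T2}
\end{gather}
Every $f\in C_0((0,1))$ is a uniform limit of polynomials divisible by $t-t^2$. Hence
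\begin{equation}\label{T3}
f(T_n)\rho(x)\approx0\quad\text{for all }f\in C_0((0,1)),\ x\in J.
\end{equation}

\emph{Step 2.} Choose a finite set $\mathcal U=\mathcal U^*$ of unitaries of $A^+$ whose span contains $\G$. By (F2), the quotient map $A^+\to A^+/J$ has a u.c.p.\ section $s$ on the operator system generated by the image of $\mathcal U$. Extend $\rho\circ s$ to $A^+/J$ and dilate it. We obtain a unital representation $\rho'$ of $A^+$ on a separable space $H'$ and an isometry $W:H_0\to H'$ such that
\[
\rho'(J)=0\quad\text{and}\quad W^*\rho'(u)W-\rho(u)\in\rho(J)\quad(u\in\mathcal U).
\]
Put $\Delta_u=\rho'(u)W-W\rho(u)$. Then $\Delta_u^*\Delta_u=2-2\,\mathrm{Re}\,(\rho(u)^*W^*\rho'(u)W)\in\rho(J)$. By \eqref{T3},
\begin{equation}\label{T4}
\Delta_uf(T_n)\approx0\quad\text{for all }u\in\mathcal U,\ f\in C_0((0,1)).
\end{equation}

\emph{Step 3.} Let $\mathcal H=\bigoplus_{j\in\Z}H_j$, where $H_j=H'$ for $j\ne0$. Let $\Pi$ be the representation which is $\rho$ on $H_0$ and $\rho'$ on every other summand. Let $V:H_0\otimes\ell^2(\Z)\to\mathcal H$ be the diagonal isometry which is the identity in coordinate $0$ and $W$ in the others. Let $R$ be the projection onto $\bigoplus_{j\ge1}H_j$.

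The projections of $\ell^2(\Z)$ onto $\ell^2(\{j\ge1\})$ and $\ell^2(\{j\ge0\})$ are unitarily equivalent. So they are the endpoints $r(0)$ and $r(1)$ of a norm continuous path of projections $r(t)$. Put $e=r(1)-r(0)$, the rank one projection at coordinate $0$, and
\[
g(t)=r(t)-r(0)-te,\qquad g\in C_0((0,1))\otimes B(\ell^2(\Z)).
\]
Define $r(T_n)$ and $g(T_n)$ through the homomorphism $f\otimes b\mapsto f(T_n)\otimes b$ on $C([0,1])\otimes B(\ell^2(\Z))$. Since $RV=V(1\otimes r(0))$, the operator
\begin{equation}\label{Qn}
Q_n=R(1-VV^*)+Vr(T_n)V^*=R+V(T_n\otimes e)V^*+Vg(T_n)V^*
\end{equation}
is a projection.

We claim that $\Pi(u)Q_n\approx Q_n\Pi(u)$ for $u\in\mathcal U$. Consider the three terms on the right of \eqref{Qn}. The first commutes with $\Pi$. The second is $T_n$ on $H_0$ and zero elsewhere, so \eqref{T1} applies. For the third, it suffices to treat $f\otimes b$ with $f\in C_0((0,1))$ in place of $g$. By \eqref{T4}, then \eqref{T1}, and then the adjoint of \eqref{T4} for $u^*$,
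\begin{align*}
\Pi(u)V(f(T_n)\otimes b)V^*&\approx V(\rho(u)f(T_n)\otimes b)V^*\\
&\approx V(f(T_n)\rho(u)\otimes b)V^*\approx V(f(T_n)\otimes b)V^*\Pi(u).
\end{align*}
This proves the claim. Hence $L_n=Q_n\Pi(\cdot)Q_n$ is $\G$-$\dt$-multiplicative for large $n$.

For $x\in J$ we have $\Pi(x)=V(\rho(x)\otimes e)V^*$, so $Q_n\Pi(x)=Vr(T_n)(\rho(x)\otimes e)V^*$. This operator has finite rank, because $T_n$ and $e$ have finite rank and $r(0)e=0$. Thus $L_n(J)\subset\K$. By \eqref{T2}, \eqref{T3} and \eqref{Qn}, $Q_n\Pi(x)\approx V(p_n\rho(x)\otimes e)V^*$. Therefore $\|L_n(y)\|=\|Q_n\Pi(y^{1/2})\|^2\to1$. Identify $\mathcal H$ with $H$ and take $n$ large.
\end{proof}

\noindent{\bf The proof of Theorem \ref{Tfree}}:
Assume (ii), and let $\phi$ be induced by a sequence of counterexamples to (i). By Proposition \ref{Pexact}(1) and Lemma \ref{Lcomp}, $\phi(A)\cap\ker\pi_\om$ is a quasidiagonal subquotient of $A$. So it is zero, and Proposition \ref{Pexact}(2) gives a contradiction.

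Now suppose that a quotient $A/I$ has a non-zero quasidiagonal ideal $J$. Choose $a\in A$ whose image is a positive element of $J$ of norm one. Apply Lemma \ref{Lideal} to the exact algebra $A/I$ and compose with the quotient map. For every $\G$ and $\dt$ we get a $\G$-$\dt$-multiplicative c.p.c.\ map $L$ with $L(a)\in\K$ and $\|L(a)\|>1/2$. If $h$ were essential with $\|L(a)-h(a)\|<1/4$, then $\|h(a)\|=\|\pi(h(a))\|<1/4$, and so $\|L(a)\|<1/2$. Thus (i) fails. \qed

\medskip
\noindent{\bf The proof of Corollary \ref{Cfree}}:
For any representation $h$, the ideal $h(A)\cap\K$ of $h(A)$ is a direct sum of elementary \CA s. Each summand is a subquotient of $A$. So every representation of $A$ is essential, and Theorem \ref{Tfree} applies. \qed

\section{Non-exact \CA s}

We enlarge a given algebra $B$ so that almost multiplicativity on the larger algebra forces uniform faithfulness on $B$. Finite dimensional representations of property (T) groups were used to witness non-exactness by Wassermann \cite{Wa}. The idea that the spectral gap carries such a witness from one dimension to the next, without accumulating errors, comes from the counterexample to Kirchberg's embedding problem in \cite{OA}. Here these witnesses must control all matrix norms of an arbitrary $B$. For this we use the following lemma, a level set argument in the manner of Connes \cite{Co}.

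\begin{lem}\label{Lflat}
Let $y=\sum_ia_i\otimes b_i\in M_k\otimes B(H)$ be self-adjoint, with $\sum_i\|a_i\|\|b_i\|\le M$. Let $R>0$ and let $\xi\in\C^k\otimes H$ be a unit vector. Then there is a unit vector $\zeta=\sum_{j=1}^rs_je_j\otimes f_j$, with $(e_j)$ and $(f_j)$ orthonormal, such that
\[
0<s_j\le\frac{\exp(R)}{\sqrt r}\quad\text{for all }j,\qquad\la y\zeta,\zeta\ra\ge\la y\xi,\xi\ra-\frac MR.
\]
\end{lem}

\begin{proof}
Let $\xi=\sum_jt_je_j\otimes f_j$ be a Schmidt decomposition, with $t_j>0$. Put $y_{lj}=\la y(e_j\otimes f_j),e_l\otimes f_l\ra$. By the inequalities of Cauchy--Schwarz and Bessel, $\sum_l|y_{lj}|\le M$ for each $j$. Also $|y_{lj}|=|y_{jl}|$.

Choose $\theta\in[0,R)$ uniformly at random. Group the indices $j$ according to the interval $[\theta+\nu R,\theta+(\nu+1)R)$, $\nu\in\Z$, which contains $\log t_j$. This splits $\xi$ into an orthogonal sum $\sum_\nu\xi_\nu$. Two indices $j,l$ are separated with probability at most $|\log(t_j/t_l)|/R$. Since $|u|\le\cosh u$, we have $t_jt_l|\log(t_j/t_l)|\le(t_j^2+t_l^2)/2$. Hence the expectation of $|\la y\xi,\xi\ra-\sum_\nu\la y\xi_\nu,\xi_\nu\ra|$ is at most
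\[
\frac1R\sum_{j,l}|y_{lj}|\frac{t_j^2+t_l^2}2\le\frac MR.
\]
Fix $\theta$ for which this difference is at most $M/R$. Since $\sum_\nu\|\xi_\nu\|^2=1$, some $\zeta=\xi_\nu/\|\xi_\nu\|$ satisfies $\la y\zeta,\zeta\ra\ge\la y\xi,\xi\ra-M/R$. Its $r$ Schmidt coefficients differ by factors of at most $\exp(R)$, and the smallest is at most $1/\sqrt r$.
\end{proof}

For a u.c.p.\ map $\Lambda$ put $d_\Lambda(x)=\|\Lambda(x^*x)-\Lambda(x)^*\Lambda(x)\|^{1/2}$. If $\Lambda=V^*\theta(\cdot)V$ is a Stinespring dilation, then $d_\Lambda(x)=\|\theta(x)V-V\Lambda(x)\|$. Therefore
\begin{equation}\label{md}
\|\Lambda(x^*yx)-\Lambda(x)^*\Lambda(y)\Lambda(x)\|\le2\|y\|\,d_\Lambda(x)\quad\text{for all }y\text{ and }\|x\|\le1.
\end{equation}

\begin{prop}\label{Prigid}
Every separable unital \CA\ $B$ is a unital subalgebra of a separable \CA\ $\widehat B$ which contains a non-unitary isometry and has the following property. Let $L_n:\widehat B\to C_n$ be asymptotically multiplicative u.c.p.\ maps whose induced homomorphism is injective. Then $\lim_\om\mu(L_n,E)=1$ for every non-zero finite dimensional subspace $E\subset B$.
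\end{prop}

\begin{proof}
\emph{Step 1: the construction.} Let $\Gamma=SL_3(\Z)$ and let $\ell_m$ be the $m$-th prime. The group $\Gamma$ acts doubly transitively on the projective plane over $\Z/\ell_m\Z$. So its representation $\tau_m$ on the space $H_m$ of functions with sum zero is irreducible. Its dimension is $N_m=\ell_m^2+\ell_m$. By Bertrand's postulate,
\[
1<N_m<N_{m+1}\le4N_m.
\]

Choose a sequence of u.c.p.\ maps $\psi_\nu:B\to M_{r_\nu}$ which contains, for each $r$, a point-norm dense set of u.c.p.\ maps $B\to M_r$. Choose distinct indices $m(\nu)$ with $N_{m(\nu)}\ge r_\nu$, and put $t_\nu=\lfloor N_{m(\nu)}/r_\nu\rfloor$. Then
\begin{equation}\label{half}
r_\nu t_\nu\ge N_{m(\nu)}/2.
\end{equation}
Choose u.c.p.\ maps $\Psi_m:B\to B(H_m)$ such that $\Psi_{m(\nu)}$ has $t_\nu$ copies of $\psi_\nu$ as a direct summand. The remaining dimensions can be filled with a state. Take the direct sum of Stinespring dilations of the $\Psi_m$ and of a faithful representation. This realizes $B$ unitally on a separable space
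\[
\mathcal H=H_0\oplus\bigoplus_{m\ge1}H_m
\]
in such a way that the compression of $B$ to $H_m$ is $\Psi_m$ for each $m\ge1$.

For $g\in\Gamma$ put $u_g=1_{H_0}\oplus\bigoplus_m\tau_m(g)$. Let $S$ be an isometry which is the identity on $H_0$ and maps $H_m$ into $H_{m+1}$ for $m\ge1$. It is not unitary. Define
\[
\widehat B=C^*(B,\ S,\ u_g:g\in\Gamma)\subset B(\mathcal H).
\]

\emph{Step 2: Kazhdan projections.} Let $\mathcal H'=\bigoplus_{m\ge1}\overline{H_m}$ and $D=B(\mathcal H')$. Let $q_m\in D$ be the projection onto $\overline{H_m}$, and put $w_g=\bigoplus_m\overline{\tau_m(g)}$. Since $\Gamma$ has property (T), the projection $P$ onto the vectors fixed by all $w_g\otimes u_g$ belongs to the \CA\ generated by these unitaries \cite{AW}. Hence $P\in D\otimes\widehat B$, and $P$ commutes with each $q_m\otimes1$. By Schur's lemma, $P_m=(q_m\otimes1)P$ is the rank one projection onto
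\[
\Omega_m=N_m^{-1/2}\sum_f\bar f\otimes f,
\]
where $f$ runs through any orthonormal basis of $H_m$.

Let $\bar S\in D$ be the conjugate of the restriction of $S$ to $\bigoplus_{m\ge1}H_m$, and put $z=\bar S\otimes S$. Using a basis of $H_{m+1}$ which extends one of $SH_m$, we see that $z^*\Omega_{m+1}=(N_m/N_{m+1})^{1/2}\Omega_m$. Thus
\begin{equation}\label{shift}
z^*P_{m+1}z=\frac{N_m}{N_{m+1}}P_m.
\end{equation}

\emph{Step 3: all the $P_m$ survive.} Let $(L_n)$ be as in the statement. The maps $\Lambda_n=\id_D\otimes L_n$ on $D\otimes\widehat B$ are u.c.p.\ $D$-bimodule maps. They are asymptotically multiplicative on $D\odot\widehat B$, and hence on $D\otimes\widehat B$. So
\[
\dt_n=\max\{d_{\Lambda_n}(P),d_{\Lambda_n}(z)\}\to0\quad\text{along }\om.
\]
The projection $P_1$ lies in the fixed matrix algebra $B(\overline{H_1})\otimes\widehat B$ over $\widehat B$. By injectivity, $\lim_\om\|\Lambda_n(P_1)\|=1$. Therefore almost all $n$ satisfy
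\begin{equation}\label{good}
\dt_n\le1/20\quad\text{and}\quad\|\Lambda_n(P_1)\|\ge1/2.
\end{equation}

Fix such an $n$ and put $\lambda_m=\|\Lambda_n(P_m)\|$. The projection $q_m\otimes1$ commutes with $\Lambda_n(P)$, and $\Lambda_n(P_m)=(q_m\otimes1)\Lambda_n(P)$. Hence $d_{\Lambda_n}(P_m)\le\dt_n$. This gives the first inequality below, and \eqref{shift} and \eqref{md} give the second:
\[
\lambda_m(1-\lambda_m)\le\dt_n^2,\qquad\lambda_m/4\le\lambda_{m+1}+2\dt_n.
\]
If $\lambda_m\ge1/2$, then $\lambda_{m+1}\ge1/40$, and so $1-\lambda_{m+1}\le40\dt_n^2\le1/10$. By induction $\lambda_m\ge1/2$ for all $m$. The first inequality now yields
\begin{equation}\label{survive}
\|\Lambda_n(P_m)\|\ge1-2\dt_n^2\quad\text{for all }m\ge1.
\end{equation}

\emph{Step 4: the matrix norms of $B$.} Let $b_1,\dots,b_d$ be a basis of $E$ consisting of elements of norm one, and let $K$ be as in \eqref{coef}. Fix $0<\eta<1/2$ and put $R=K^2/\eta$. Let $n$ satisfy \eqref{good}.

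Let $k\in\N$ and let $x\in M_k(E)$ have norm one. Put $y=x^*x$. Lemma \ref{Lflat}, with $M=K^2$, gives a unit vector $\zeta=\sum_{j=1}^rs_je_j\otimes f_j\in\C^k\otimes\mathcal H$ with $s_j^2\le\exp(2R)/r$ and $\la y\zeta,\zeta\ra>1-2\eta$.

The number $\la y\zeta,\zeta\ra$ depends on the $f_j$ only through the u.c.p.\ map $B\to M_r$ given by $b\mapsto(\la bf_j,f_l\ra)_{l,j}$. Choose $\nu$ with $r_\nu=r$ such that the strict inequality persists when this map is replaced by $\psi_\nu$. Put $m=m(\nu)$ and $t=t_\nu$. By construction there are orthonormal vectors $f_{j,\alpha}\in H_m$, for $1\le j\le r$ and $1\le\alpha\le t$, with $\la bf_{j,\alpha},f_{l,\alpha}\ra=\psi_\nu(b)_{lj}$ for $b\in B$.

Identify $\C^k\otimes\C^t$ with a subspace of $\mathcal H'$, and let $(\chi_\alpha)$ be the standard basis of $\C^t$. Define $\iota:M_k\to D$ by $\iota(a)=(a\otimes1_t)\oplus0$. Put
\[
y'=(\iota\otimes\id)(y),\qquad\zeta'=t^{-1/2}\sum_{j,\alpha}s_j(e_j\otimes\chi_\alpha)\otimes f_{j,\alpha}.
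\]
Then $\zeta'$ is a unit vector and $\gamma:=\la y'\zeta',\zeta'\ra>1-2\eta$.

Define $c\in D$ by $c\bar f_{j,\alpha}=(N_m/t)^{1/2}s_j\,e_j\otimes\chi_\alpha$, with $c=0$ on the orthogonal complement of these vectors. Then $(c\otimes1)\Omega_m=\zeta'$, and $\|c\|^2\le2\exp(2R)$ by \eqref{half}. So $v=(c\otimes1)P_m$ has norm one and $v^*y'v=\gamma P_m$. Note that $\Lambda_n(v)=(c\otimes1)\Lambda_n(P_m)$. Apply \eqref{md} to the contraction $P_m$ and the element $(c^*\otimes1)y'(c\otimes1)$. We get
\[
\|\gamma\Lambda_n(P_m)-\Lambda_n(v)^*\Lambda_n(y')\Lambda_n(v)\|\le4\exp(2R)\dt_n.
\]
Since $\|\Lambda_n(v)\|\le1$, it follows from \eqref{survive} that
\[
\|L_n^{(k)}(x^*x)\|=\|\Lambda_n(y')\|\ge(1-2\eta)(1-2\dt_n^2)-4\exp(2R)\dt_n.
\]
Put $\dt_n'=\max_{i,j}\|L_n(b_i^*b_j)-L_n(b_i)^*L_n(b_j)\|$. By \eqref{coef}, $\|L_n^{(k)}(x)\|^2\ge\|L_n^{(k)}(x^*x)\|-K^2\dt_n'$. None of these bounds depends on $k$ or $x$. Hence $\lim_\om\mu(L_n,E)^2\ge1-2\eta$, and $\eta$ was arbitrary.
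\end{proof}

\noindent{\bf The proof of Theorem \ref{Tuniv}}:
Every separable unital \CA\ embeds unitally in the simple algebra $\Q$. Hence it embeds unitally in a separable simple subalgebra of $\Q$ \cite[II.8.5]{Bl}. Given a separable \CA\ $B$, we can therefore construct unital inclusions
\[
B^+=B_0\subset\widehat{B_0}\subset B_1\subset\widehat{B_1}\subset B_2\subset\cdots
\]
with $B_j$ separable and simple for $j\ge1$. The inductive limit $A$ is separable, unital and simple. It contains a non-unitary isometry, so it is not quasidiagonal.

Let $(L_n)$ be a sequence of counterexamples to (R) or to {\bf Q1}, with induced homomorphism $\phi$. If $\phi=0$, which can happen only for {\bf Q1}, take $h_n=0$. Otherwise $\phi$ is injective. By Lemma \ref{Lcomp}, $\pi_\om\circ\phi\ne0$, so $\pi_\om\circ\phi$ is injective too.

Write $\pi_\om(\phi(1))=[p_n]$ with non-zero projections $p_n\in\Q$, and fix a state $f$ of $A$. The u.c.p.\ maps $L_n':A\to p_n\Q p_n$ given by
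\[
L_n'(a)=p_n\pi(L_n(a))p_n+f(a)\big(p_n-p_n\pi(L_n(1))p_n\big)
\]
induce $\pi_\om\circ\phi$. Apply Proposition \ref{Prigid} to their restrictions to $\widehat{B_j}$. We get $\lim_\om\mu(L_n',E)=1$ for every non-zero finite dimensional $E\subset\bigcup_jB_j$. By Lemma \ref{Lmu}(2), $\pi_\om\circ\phi$ is uniformly faithful. Theorem \ref{Tlift} now gives full representations $h_n$ with $[h_n(a)]=\phi(a)$ on $\F$, a contradiction. \qed

\section{Amenable groups}

\noindent{\bf The proof of Theorem \ref{Tgroup}}:
Suppose that the first assertion fails. Choose finite sets $\G_n$ increasing to $G$, and increasing finite sets $\mathcal S_n\subset\C[G]$ with dense union in $C^*(G)$. Let $\phi_n$ be a counterexample for $\G_n$, $\mathcal S_n$ and $\dt=1/n$.

By \eqref{g1}, $g\mapsto[\phi_n(g)]$ is a group homomorphism. It extends to a unital homomorphism $\Phi:C^*(G)\to B(H)_\om$. Since $C^*(G)$ is amenable, $\Phi$ is induced by c.p.c.\ maps, by (F5). By \eqref{g2} and density, $\|\pi_\om(\Phi(a))\|\ge\sigma\|\Phi(a)\|$ for all $a\in C^*(G)$.

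Proposition \ref{Pexact}(2) gives representations $h_n$ of $C^*(G)$ with $[h_n(g)]=\Phi(g)$ for $g\in\F\cup\{1\}$. The projections $h_n(1)$ tend to $1$ along $\om$, so $h_n$ is unital for almost all $n$. Restricting $h_n$ to $G$ contradicts the choice of $\phi_n$.

For the last assertion, note that $\|\pi(T\otimes1_{\ell^2})\|=\|T\|$ for every operator $T$. So $\phi\otimes1_{\ell^2}$ always satisfies \eqref{g2}. \qed

\section{Counterexamples}

\begin{exm}
Without exactness, maps satisfying \eqref{full} need not be close to any representation. We use a Goodearl type construction, as in \cite{Da}. The algebra $C=C^*(\mathbb F_2)$ is residually finite dimensional and not exact \cite{BO}. Let $\theta_j:C\to M_{r_j}$ be a separating sequence of unital representations, each repeated infinitely often. Put $l_1=1$ and $l_{j+1}=l_j(1+r_j)$. Let $A$ be the inductive limit of the embeddings
\[
M_{l_j}(C)\to M_{l_{j+1}}(C),\qquad x\mapsto x\oplus\big(\theta_j^{(l_j)}(x)\otimes1_C\big).
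\]
Every non-zero element of a stage acquires a non-zero scalar block at a later stage, so $A$ is simple. It is quasidiagonal, being the closure of an increasing union of quasidiagonal algebras. It is not exact, because it contains $C$.

Let $L_n$ be the maps in the proof of Theorem \ref{Tqd}. That proof used only the faithfulness of $h$, and every non-zero representation of $A$ is faithful. Hence there are a finite set $\F\ni1$ and $0<\ep<1/2$ such that, for all large $n$, no representation is within $\ep$ of $L_n$ on $\F$.
\end{exm}

\begin{exm}
For exact algebras, complete positivity cannot be weakened to positivity. Let $A=C_r^*(\mathbb F_2)$, with canonical unitaries $\lambda_g$ and trace $\tau$. We follow the construction of positive multipliers in \cite{DH}.

Let $E_j$ be the Fourier projection onto the words of length $j$. By \cite{Ha}, the multiplier $\lambda_g\mapsto e^{-t|g|}\lambda_g$ is u.c.p.\ for $t>0$, and $\|E_j(a)\|\le(j+1)\|E_j(a)\|_2$. For $a\ge0$ we have $\|E_j(a)\|_2^2=\tau(aE_j(a))\le\tau(a)\|E_j(a)\|$. Hence $\|E_j(a)\|\le(j+1)^2\tau(a)$. So, given $t,\eta>0$, the truncation $T=\sum_{j\le l}e^{-tj}E_j$ satisfies $T(a)\ge-\eta\tau(a)1$ for all $a\ge0$ once $l$ is large. Moreover, $\{T(a):a\ge0,\ \tau(a)=1\}$ is a bounded subset of a finite dimensional subspace of $\C[\mathbb F_2]$.

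By \cite{HT} there are finite dimensional unitary representations $\theta_N$ of $\mathbb F_2$ with $\|\theta_N(x)\|\to\|x\|_A$ for $x\in\C[\mathbb F_2]$. The convergence is uniform on bounded subsets of finite dimensional subspaces. So, for large $N$, $\theta_N(T(a))\ge-2\eta\tau(a)1$ for all $a\ge0$. Then
\[
\psi=(1+2\eta)^{-1}\big(\theta_N\circ T+2\eta\,\tau(\cdot)1\big)
\]
is unital and positive, and hence contractive. Let $t,\eta\to0$ and $l,N\to\infty$ suitably. We obtain unital positive maps $\psi_n$ with $\|\psi_n(\lambda_g)-\theta_{N_n}(g)\|\to0$ for all $g$. The maps $L_n=\psi_n\otimes1_{\ell^2}$ are asymptotically multiplicative, and $\|\pi\circ L_n(a)\|\to\|a\|$ for all $a\in A$.

Let $\Sigma$ consist of the two generators and their inverses. For any representation $h$ of $A$, Fell's absorption principle and Kesten's formula give
\[
\Big\|\sum_{g\in\Sigma}\overline{\theta_N(g)}\otimes h(\lambda_g)\Big\|\le2\sqrt3,
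\qquad\text{whereas}\qquad
\Big\|\sum_{g\in\Sigma}\overline{\theta_N(g)}\otimes\theta_N(g)\Big\|=4.
\]
Hence $\liminf_n\inf_h\max_{g\in\Sigma}\|L_n(\lambda_g)-h(\lambda_g)\|\ge1-\sqrt3/2$.
\end{exm}

\begin{rem}
We do not know whether a non-amenable \CA\ can satisfy the conclusion of Theorem \ref{Main}(2) for all contractive positive maps.
\end{rem}

\end{document}
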